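\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\cF{\mathcal{F}}
\def\sI{\mathscr{I}}
\def\sL{\mathscr{L}}
\def\dint{\textup{d}}
\DeclareMathOperator{\relint}{relint}

\begin{document}

\title{\bfseries Lengths and incidences in spherical tessellations\\ via a Yule tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give short, self-contained proofs of the theorems of Hug and Th\"ale on lengths and incidences in Poisson hypersphere and spherical splitting tessellations. If a splitting hypersphere is allowed to miss its cell, the splitting process becomes a Yule tree with independent labels. The length distribution of the typical maximal segment and the Mecke-type formula then follow from linearity of expectation. The argument also shows that two corrections are needed, one in the anisotropic length formulas and one in the incidence count on the first great circle. We obtain the incidence distribution for every regular directional distribution.
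\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Two basic ways of tessellating a space at random use the same dividing surfaces. In a Poisson hyperplane tessellation, each hyperplane cuts every cell it meets. In a STIT tessellation, introduced by Nagel and Weiss \cite{NW}, it cuts a single cell. The resulting maximal segments carry the endpoints of later ones in their interiors. For Euclidean STIT tessellations, the number of these internal vertices is studied in \cite{MNW,NNTW}. Schreiber and Th\"ale \cite{ST} showed that the typical maximal polytope is a mixture of typical Poisson faces, using martingales and an evolution equation for the mean cell measure.

The spherical counterpart of the STIT model, the splitting tessellation, was introduced in \cite{DHT} on $\SS^2$ and in \cite{HT19} on $\SS^d$. The latter paper contains the spherical mixture representation. Recently, Hug and Th\"ale \cite{HT} derived formulas for the length of the typical Poisson edge and of the typical maximal segment (their Theorems 4.1 and 5.1), a Mecke-type formula (Theorem 7.1), and the mean and distribution of the number of internal incidences for $d=2$ (Theorems 8.1 and 8.3). Their Theorem 5.1 rests on the mixture representation. The Mecke-type formula is obtained from a Poisson process of Poisson processes or, alternatively, from the path distribution. The incidence results use in addition a recursion for the capacity functional from \cite{HT19}.

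We treat all five theorems without any of these tools. Every cell gets a lifetime of rate one and a hypersphere which does not depend on the cell, and empty cells are kept. The genealogy is then a Yule tree, independent of the geometry. In expectation, its $n$th generation is an arrangement of $n$ independent hyperspheres. All that remains is to cut a circle at independent points.

The construction has clear precursors. Possibly empty cells are the `quasi-cells' of Mecke \cite{Mecke}, and Biehler \cite{Biehler} proved that the continuous-time version of Mecke's model is the planar STIT process. Domination by a Yule process appears in \cite{NW}, and cells are indexed by binary words in \cite{MN}. Summing over one generation at a time is the familiar many-to-one principle for branching processes. Our contribution is to use these ideas to compute the distributions directly.

The isotropic length distributions and the Mecke-type formula are recovered as stated in \cite{HT}. The other statements are not correct as printed, and we prove corrected versions under the same or weaker hypotheses.
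\begin{itemize}
\item[(a)] The general length formulas in \cite{HT} involve the arc of radius $r$ \emph{centred} at a vertex. It has to be replaced by the arc of length $r$ \emph{starting} at the vertex, counted twice. Remark \ref{rem:length} shows that this changes the result for anisotropic models.
\item[(b)] The incidence formulas in \cite{HT} treat the count on the first great circle as a Poisson variable, which it is not. They hold exactly if only half of this circle is inspected. We prove them in that form, and we also determine the distribution of the count as defined in \cite{HT}; see Remark \ref{rem:inc}. Neither isotropy nor absolute continuity is needed.
\end{itemize}
The large-time limits and the high-dimensional results of \cite{HT} are not affected.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:tree} describes the tree. The two length distributions are derived in Sections \ref{sec:poisson} and \ref{sec:split}. Section \ref{sec:mecke} contains the Mecke-type formula, and Section \ref{sec:inc} deals with incidences.

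\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $d\geq2$. A hypersphere is the intersection $S$ of $\SS^d$ with a linear hyperplane of $\RR^{d+1}$, and $S^+,S^-$ are the closed hemispheres it bounds. We write $[A]$ for the set of hyperspheres meeting $A\subset\SS^d$. Throughout, $\kappa$ is a probability measure on hyperspheres which is \emph{regular}, meaning that $\kappa[\{x\}]=0$ for all $x\in\SS^d$. Random hyperspheres always have law $\kappa$. The model is \emph{isotropic} if $\kappa$ is rotation invariant. We put
\[
\gamma(a,x):=\int_0^xu^{a-1}e^{-u}\,\dint u,\qquad P_n(x):=e^{-x}\frac{x^n}{n!},
\]
and note that
\begin{equation}\label{eq:binom}
\binom{m+j}{j}P_{m+j}(x)=\frac{x^j}{j!}\,P_m(x).
\end{equation}

Any $d$ vectors in $\RR^{d+1}$ are orthogonal to some $x\in\SS^d$, and a random hypersphere almost surely avoids $x$. Hence countably many independent hyperspheres are almost surely in \emph{general position}: any $d+1$ of their normals are linearly independent. In particular, $d-1$ of them meet in a great circle, whose law we call $\kappa_\cap$, and the others cut this circle in distinct antipodal pairs.

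Orient the great circles in an arbitrary measurable way. For a great circle $C$, let $\kappa_C$ be the law of a point chosen by a fair coin from $S\cap C$, where $S$ is a random hypersphere. For $v\in C$ and $0\leq r\leq2\pi$, let $A(v,r)\subset C$ be the arc of length $r$ starting at $v$, and put
\[
k_C(v,r):=\kappa[A(v,r)]=2\kappa_C\big(A(v,r\wedge\pi)\big),\qquad
\mu(\dint(C,v)):=\kappa_C(\dint v)\,\kappa_\cap(\dint C).
\]
Thus $k_C(v,\cdot)$ is the distribution function of the distance from $v$ to the next point of $S\cap C$. It is continuous by regularity. In the isotropic case, $k_C(v,r)=(r\wedge\pi)/\pi$.

\subsection{Faces and typical objects}

We write $\cF_1(p)$ for the set of one-dimensional faces of a spherical polytope $p$, and $\ell(e)$ for the length of an arc $e$. Full great circles count as arcs. Consider finitely many hyperspheres in general position. The \emph{edges} of their arrangement are the arcs into which the intersection of any $d-1$ of them is cut by the remaining ones. If $p$ is a face of the arrangement, then $\cF_1(p)$ consists of the edges contained in $p$.

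The law of the \emph{typical} member of a finite random collection is its intensity measure divided by its expected size. In \cite{HT} the typical object is also rotated into a reference position. We omit this step, since it changes neither lengths nor incidences.

\section{Hypersphere and spherical splitting tessellations}\label{sec:tree}

\subsection{The two models}

The \emph{Poisson hypersphere tessellation} $X_t$ is the arrangement of a Poisson number, with mean $t$, of independent hyperspheres.

The \emph{splitting tessellation process} $(Y_t)_{t\geq0}$ is the Markov jump process with $Y_0=\{\SS^d\}$ in which each cell $c$ is replaced by $c\cap S^+$ and $c\cap S^-$ at rate $\kappa(\dint S)$, $S\in[c]$. A split at time $s$ creates the \emph{maximal polytope} $p=c\cap S$ with birth time $s$. The set of all such pairs $(p,s)$ with $s\leq t$ is denoted by $M_t$. The \emph{maximal segments} are the one-dimensional faces of the maximal polytopes. For $d=2$ they are the maximal polytopes themselves.

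\subsection{Description by a Yule tree}

Attach to each finite word $w$ in the letters $+,-$ a hypersphere $S_w$ and a standard exponential lifetime, all independent. The empty word is born at time $0$. A word $w$ dies at the end of its lifetime, at time $s_w$ say, and then its children $w+$ and $w-$ are born. The empty word carries the set $\SS^d$, and recursively we put
\[
c_{w\pm}:=c_w\cap S_w^\pm,\qquad p_w:=c_w\cap S_w.
\]
These sets may be empty. They are independent of all lifetimes. Along a line of descent, the deaths form a Poisson process of rate one. So, if $w$ has $n$ letters,
\begin{equation}\label{eq:clock}
\PP(s_w\in\dint s)=P_n(s)\,\dint s\qquad\text{and}\qquad\PP(w\text{ is alive at time }s)=P_n(s).
\end{equation}

\begin{lemma}\label{lem:tree}
The splitting process can be realized as
\[
Y_t=\{c_w:w\text{ is alive at time }t,\ c_w\neq\varnothing\},\qquad
M_t=\{(p_w,s_w):s_w\leq t,\ p_w\neq\varnothing\}.
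\]
\end{lemma}

\begin{proof}
By \eqref{eq:clock}, the expected number of deaths up to time $t$ is $\int_0^t\sum_n2^nP_n(s)\,\dint s<\infty$. Each living word $w$ dies at rate one, and $S_w$ is independent of everything that happened before. If $S_w$ misses $c_w$, one child inherits $c_w$ and the other is empty, so neither $Y$ nor $M$ changes. Otherwise, by general position, $S_w$ meets the interior of $c_w$ and splits it. Hence each cell $c$ is split by $S\in[c]$ at rate $\kappa(\dint S)$.
\end{proof}

We use this realization from now on.

\section{Edge lengths in a Poisson hypersphere tessellation}\label{sec:poisson}

Cut a circle with law $\kappa_\cap$ by $m\geq0$ further independent hyperspheres, and let $\alpha_m$ be the intensity measure of the resulting arcs. Both models will be described by the measures
\[
\Lambda_s:=\sum_{m\geq0}P_m(s)\,\alpha_m,\qquad s>0.
\]

\begin{lemma}\label{lem:circle}
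The measure $\Lambda_s$ has total mass $2s+e^{-s}$. Full circles have mass $e^{-s}$, half circles have mass $2se^{-s}$, and all other arcs are shorter than $\pi$. For $0\leq r\leq2\pi$ and $0\leq x\leq1$,
\begin{align}
\Lambda_s\{e:\ell(e)<\pi,\ \ell(e)\leq r\}&=2s\int\big(1-e^{-sk_C(v,r)}\big)\,\mu(\dint(C,v)),\label{eq:len}\\
\Lambda_s\{e:\ell(e)<\pi,\ \kappa[e]\leq x\}&=2s\,(1-e^{-sx}).\label{eq:hit}
\end{align}
\end{lemma}

\begin{proof}
For $m=0$ there is one full circle, and for $m=1$ there are two half circles. For $m\geq2$ there are $2m$ arcs shorter than $\pi$, one starting at each cut point. This gives the masses.

Let $m\geq2$. By symmetry, $\alpha_m$ is $2m$ times the law of the following arc $e$: choose $(C,v)$ according to $\mu$, and follow $C$ from $v$ until the first of $m-1$ independent hyperspheres is met. Given $(C,v)$, the length $\ell(e)$ is the minimum of $m-1$ independent variables with the continuous distribution function $k_C(v,\cdot)$. Therefore $\kappa[e]=k_C(v,\ell(e))$ is the minimum of $m-1$ independent uniform variables on $[0,1]$. Both formulas now follow from
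\[
\sum_{m\geq2}2mP_m(s)\big(1-(1-x)^{m-1}\big)=2s\,(1-e^{-sx}).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:poisson}
For $t>0$ and $0\leq r\leq2\pi$, the length $\overline\sL_t$ of the typical edge of $X_t$ satisfies
\[
\PP(\overline\sL_t\leq r)=\frac{1}{2t+e^{-t}}\Big[e^{-t}{\bf1}\{r=2\pi\}+2te^{-t}{\bf1}\{r\geq\pi\}+2t\int\big(1-e^{-tk_C(v,r)}\big)\,\mu(\dint(C,v))\Big].
\]
In the isotropic case, the integral equals $1-e^{-t(r\wedge\pi)/\pi}$, and the density on $(0,\pi)$ is $\frac{2t^2}{\pi}\frac{e^{-rt/\pi}}{2t+e^{-t}}$.
\end{theorem}

\begin{proof}
An arrangement of $n$ hyperspheres contains $\binom n{d-1}$ circles, each cut by the other $n-d+1$ hyperspheres. By \eqref{eq:binom}, the edges of $X_t$ have intensity measure
\[
\sum_{n\geq d-1}P_n(t)\binom n{d-1}\alpha_{n-d+1}=\frac{t^{d-1}}{(d-1)!}\,\Lambda_t.
\]
Now normalize and apply Lemma \ref{lem:circle}.
\end{proof}

\section{Maximal segment lengths in a splitting tessellation}\label{sec:split}

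The next identity is the mixture representation of \cite[Section 7]{HT19}, whose Euclidean form is \cite[Theorem 2 and Corollary 2]{ST}. The multiplicity $2^{d-2}$ arises as in \cite{ST}. On the tree, this count is the only geometric step needed.

\begin{proposition}\label{prop:mix}
For $t>0$ and measurable $f\geq0$,
\[
\EE\sum_{(p,s)\in M_t}\ \sum_{e\in\cF_1(p)}f(e,s)=\frac{2^{d-2}}{(d-2)!}\int_0^ts^{d-2}\int f(e,s)\,\Lambda_s(\dint e)\,\dint s.
\]
\end{proposition}

\begin{proof}
Let $S_0,S_1,\ldots$ be independent hyperspheres. For each word $w=w_1\cdots w_n$, the set $p_w$ is independent of $s_w$ and has the same law as
\[
q_w:=S_0\cap S_1^{w_1}\cap\dots\cap S_n^{w_n}.
\]
By linearity of expectation and \eqref{eq:clock}, the left-hand side equals
\[
\int_0^t\sum_{n\geq0}P_n(s)\;\EE\sum_{w\in\{+,-\}^n}\ \sum_{e\in\cF_1(q_w)}f(e,s)\,\dint s.
\]
The arcs in this sum are the edges of the arrangement of $S_0,\ldots,S_n$ that lie on $S_0$. Such an edge lies on exactly $d-2$ of $S_1,\ldots,S_n$. It belongs to $q_w$ for exactly $2^{d-2}$ words, because the letters at these $d-2$ positions are free and the others are forced. Moreover, $S_0$ contains $\binom n{d-2}$ circles of the arrangement, each cut by $n-d+2$ further hyperspheres. The expectation is therefore
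\[
2^{d-2}\binom n{d-2}\int f(e,s)\,\alpha_{n-d+2}(\dint e),
\]
or zero if $n<d-2$. Summation over $n$ by means of \eqref{eq:binom} completes the proof.
\end{proof}

No maximal segment is counted twice here. By general position, a segment $e\in\cF_1(p_w)$ lies on exactly $d-1$ hyperspheres of the tree, and $w$ is the longest of their words.

\begin{theorem}\label{thm:split}
For $t>0$ and $0\leq r\leq2\pi$, the length $\sL_t$ of the typical maximal segment of $Y_t$ satisfies
\begin{align*}
\PP(\sL_t\leq r)=\frac{d}{2t^d+d\gamma(d-1,t)}\Big[&\gamma(d-1,t){\bf1}\{r=2\pi\}+2\gamma(d,t){\bf1}\{r\geq\pi\}\\
&+\frac{2t^d}{d}-2\int\frac{\gamma(d,tk_C(v,r))}{k_C(v,r)^d}\,\mu(\dint(C,v))\Big],
\end{align*}
where the integrand is $t^d/d$ if $k_C(v,r)=0$. In the isotropic case, the density on $(0,\pi)$ is
\[
r\mapsto\frac{2d\pi^d}{2t^d+d\gamma(d-1,t)}\,\frac{\gamma(d+1,rt/\pi)}{r^{d+1}}.
\]
\end{theorem}

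\begin{proof}
By Proposition \ref{prop:mix}, the law of the typical maximal segment is proportional to $\int_0^ts^{d-2}\Lambda_s\,\dint s$. By Lemma \ref{lem:circle}, this measure has total mass $2t^d/d+\gamma(d-1,t)$, and it gives mass $\gamma(d-1,t)$ to full circles and $2\gamma(d,t)$ to half circles. For the shorter arcs, use \eqref{eq:len} and
\[
\int_0^t2s^{d-1}(1-e^{-sk})\,\dint s=\frac{2t^d}{d}-\frac{2\gamma(d,tk)}{k^d}.
\]
In the isotropic case, put $k=r/\pi$ and differentiate the left-hand side with respect to $r$.
\end{proof}

\begin{remark}\label{rem:length}
Theorems 4.1 and 5.1 of \cite{HT} have $\kappa_C(v^r)$ in place of $k_C(v,r)$, where $v^r\subset C$ is the ball of radius $r$ about $v$. Let $k^+$ and $k^-$ be the values of $k_C(v,r)$ for the two orientations of $C$, so that $\kappa_C(v^r)=(k^++k^-)/2$. Since \eqref{eq:len} holds for either orientation,
\[
\int e^{-sk^+}\dint\mu-\int e^{-s(k^++k^-)/2}\,\dint\mu=\frac12\int\big(e^{-sk^+/2}-e^{-sk^-/2}\big)^2\,\dint\mu.
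\]
Thus the formulas in \cite{HT} are correct at $r$ if $k^+=k^-$ holds $\mu$-almost everywhere, as in the isotropic case. Otherwise both are strictly too large.

The second case does occur. Let $d=2$ and $\kappa=\frac14\nu+\frac34\nu'$, where $\nu$ is the invariant law and $\nu'$ is $\nu$ conditioned on a small neighbourhood of a fixed great circle $C_0$. For $r=\pi/2$ we have $k^++k^-=1$. If $C$ is nearly perpendicular to $C_0$ and $v$ lies about $\pi/4$ before a point of $C\cap C_0$, then $k^+\geq3/4$. These pairs $(C,v)$ have positive $\mu$-measure because $\kappa\geq\nu/4$.
\end{remark}

\section{The Mecke-type formula}\label{sec:mecke}

For a finite set $M$ of time-marked polytopes, its trace on a polytope $p$ is
\[
M\wedge p:=\{(q\cap p,u):(q,u)\in M,\ q\cap\relint p\neq\varnothing\}.
\]
We write $M^{>s}$ for the members of $M$ born after time $s$, and $M+s$ for the set $M$ with all birth times increased by $s$. The following is \cite[Theorem 7.1]{HT}. Its Euclidean predecessor is due to Nagel, Nguyen, Th\"ale and Wei{\ss} \cite{NNTW}.

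\begin{theorem}\label{thm:mecke}
Let $M^+$ and $M^-$ be independent copies of $(M_u)_{u\geq0}$, independent of $(Y_u)_{u\geq0}$. For $t>0$ and measurable $g\geq0$,
\begin{align*}
&\EE\sum_{(p,s)\in M_t}g\big(p,s,M_t^{>s}\wedge p\big)\\
&\qquad=\EE\int_0^t\sum_{c\in Y_s}\int_{[c]}g\Big(c\cap S,s,\big((M^+_{t-s}\cup M^-_{t-s})+s\big)\wedge(c\cap S)\Big)\,\kappa(\dint S)\,\dint s.
\end{align*}
\end{theorem}

\begin{proof}
Fix a word $w$ with $n$ letters. Regard the subtrees rooted at $w+$ and $w-$ as trees in their own right, started from $\SS^d$ at time $0$. They generate copies $M^{w+}$ and $M^{w-}$ of $(M_u)_{u\geq0}$, and the five objects $c_w$, $S_w$, $s_w$, $M^{w+}$, $M^{w-}$ are independent.

Suppose that $p_w\neq\varnothing$. Its relative interior lies in the interior of $c_w$, so a later polytope can meet it only if it belongs to a descendant of $w$. The polytopes of the descendants are those of $M^{w\pm}$, intersected with $c_{w\pm}$ and delayed by $s_w$. As $p_w\subset c_{w\pm}$, it follows that
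\[
M_t^{>s_w}\wedge p_w=\big((M^{w+}_{t-s_w}\cup M^{w-}_{t-s_w})+s_w\big)\wedge p_w\qquad\text{if }s_w\leq t.
\]
Let $G(c,s)$ be the expectation of the integral over $[c]$ in the statement, with $G(\varnothing,s)=0$. By the first part of \eqref{eq:clock}, the word $w$ contributes $\int_0^tP_n(s)\,\EE G(c_w,s)\,\dint s$ to the left-hand side. By the second part, it contributes the same amount to the right-hand side. Now sum over $w$.
\end{proof}

\section{Internal incidences for $d=2$}\label{sec:inc}

Let $d=2$. As in \cite{HT}, an \emph{internal incidence} of $(e,s)\in M_t$ is a member of $M_t^{>s}$ which meets $\relint e$. Let $\sI_t$ be their number for the typical maximal segment. We also consider a variant $\sI_t^*$, which differs only if $e$ is a full circle. In that case we choose a half of $e$, as a measurable function of $e$, and count only the segments meeting this half.

For a fixed arc $a$, let $N_u(a)$ be the number of members of $M_u$ which meet $\relint a$. The Poisson property in the next lemma is known under additional assumptions on $\kappa$; see \cite[Theorem 3.6]{DHT} and \cite[Lemma 8.2]{HT}.

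\begin{lemma}\label{lem:rate}
If $\ell(a)\leq\pi$, then $N_u(a)$ is Poisson distributed with mean $u\kappa[a]$. If $a$ is a full circle, then $N_u(a)$ has mean $2u-1+e^{-u}$ and takes the value $j$ with probability $b_j(u)$, where
\[
b_0(u):=e^{-u},\qquad b_j(u):=\frac{2^{j-1}e^{-u}\gamma(j,u)}{(j-1)!},\quad j\geq1.
\]
\end{lemma}

\begin{proof}
The cells of $Y_u$ divide $a$ into finitely many pieces, and a piece $a'$ is cut at rate $\kappa[a']$. Hence the division of $a$ is a Markov jump process, and $N_u(a)$ counts its jumps. By regularity, almost every $S$ avoids the endpoints of the pieces.

If $\ell(a)\leq\pi$, almost every $S\in[a]$ meets $a$ in a single point, hence in exactly one piece. So the total jump rate is $\kappa[a]$ in every state, and the jumps form a Poisson process.

If $a$ is a full circle, the first jump occurs at rate $1$ and leaves two half circles. From then on the total rate is $2$. Thus $b_j(u)=\int_0^ue^{-(u-y)}P_{j-1}(2y)\,\dint y$ for $j\geq1$, and the mean is $\int_0^u(2-e^{-y})\,\dint y$.
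\end{proof}

By Proposition \ref{prop:mix}, the typical maximal segment and its birth time have the joint law
\begin{equation}\label{eq:joint}
D_t^{-1}\Lambda_s(\dint e)\,\dint s,\quad0<s<t,\qquad\text{where }D_t:=t^2+1-e^{-t}.
\end{equation}
By Theorem \ref{thm:mecke}, given $(e,s)$, the count $\sI_t$ is the sum of two independent copies of $N_{t-s}(e)$. The same holds for $\sI_t^*$, with a full circle replaced by its chosen half. Both full and half circles have $\kappa[e]=1$. Lemma \ref{lem:rate} therefore gives the following conditional laws.
\begin{itemize}
\item[(i)] $\sI_t^*$ is Poisson distributed with mean $2(t-s)\kappa[e]$.
\item[(ii)] So is $\sI_t$, unless $e$ is a full circle. In that case $\sI_t$ is the sum of two independent variables with law $(b_j(t-s))_{j\geq0}$.
\end{itemize}

\subsection{Expectation}

\begin{theorem}\label{thm:mean}
For every regular $\kappa$ and $t>0$,
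\[
\EE\sI_t^*=\frac{2t^2-2t+2-2e^{-t}}{t^2+1-e^{-t}},\qquad
\EE\sI_t=\frac{2t^2-2+2(1+t)e^{-t}}{t^2+1-e^{-t}}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:circle},
\[
\int\kappa[e]\,\Lambda_s(\dint e)=e^{-s}+2se^{-s}+\int_0^12s^2xe^{-sx}\,\dint x=2-e^{-s}.
\]
Hence \eqref{eq:joint}, (i) and (ii) yield
\begin{align*}
D_t\,\EE\sI_t^*&=\int_0^t2(t-s)(2-e^{-s})\,\dint s=2t^2-2t+2-2e^{-t},\\
D_t\,(\EE\sI_t-\EE\sI_t^*)&=\int_0^t2e^{-s}\big(t-s-1+e^{-(t-s)}\big)\,\dint s=2t-4+(2t+4)e^{-t}.\qedhere
\end{align*}
\end{proof}

\subsection{Full distribution}

\begin{theorem}\label{thm:dist}
For every regular $\kappa$, $t>0$ and $n\in\{0,1,2,\ldots\}$,
\begin{align*}
\PP(\sI_t=n)=\frac1{t^2+1-e^{-t}}\Big[&R_n(t)+\frac{2^{n+1}e^{-t}}{n!}\big(t\gamma(n+1,t)-\gamma(n+2,t)\big)\\
&+\frac{2^{n+1}t^2}{n!}\int_0^1\frac{u^2(1-u)^n}{(2-u)^{n+1}}\,\gamma(n+1,t(2-u))\,\dint u\Big],
\end{align*}
where
\[
R_n(t):=\int_0^te^{u-t}\sum_{j=0}^nb_j(u)b_{n-j}(u)\,\dint u.
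\]
The same formula holds for $\sI_t^*$ with $R_n(t)$ replaced by $R_n^*(t):=2^ne^{-t}\gamma(n+1,t)/n!$.
\end{theorem}

\begin{proof}
We integrate the conditional laws (i) and (ii) against $\Lambda_s(\dint e)\,\dint s$, using Lemma \ref{lem:circle}. Full circles contribute $R_n(t)$ for $\sI_t$, and $\int_0^te^{-s}P_n(2(t-s))\,\dint s=R_n^*(t)$ for $\sI_t^*$. Half circles contribute
\[
\int_0^t2se^{-s}P_n(2(t-s))\,\dint s=\frac{2^{n+1}e^{-t}}{n!}\int_0^t(t-u)u^ne^{-u}\,\dint u,
\]
which is the second term. By \eqref{eq:hit}, the shorter arcs contribute
\[
\int_0^t\int_0^12s^2e^{-sx}P_n(2x(t-s))\,\dint x\,\dint s=\frac{2^{n+1}}{n!}\int_0^t\frac{s^2(t-s)^n}{(2t-s)^{n+1}}\,\gamma(n+1,2t-s)\,\dint s.
\]
The substitution $s=tu$ gives the third term.
\end{proof}

\begin{remark}\label{rem:inc}
The expressions for $\sI_t^*$ are those stated for $\sI_t$ in \cite[Theorems 8.1 and 8.3]{HT}. The two laws differ for every $t>0$. Indeed, $2b_0(u)b_1(u)=2e^{-2u}(1-e^{-u})<P_1(2u)$, and hence $\PP(\sI_t=1)<\PP(\sI_t^*=1)$. The reason is that a hemisphere, once split, consists of two lunes, each of which sends new segments to the first circle at rate one. Since $R_n(t),R_n^*(t)\leq1$, the two laws have the same limit as $t\to\infty$.

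The value of $\EE\sI_t$ can be checked by direct counting. Apart from the first circle, there are on average $D_t-(1-e^{-t})=t^2$ maximal segments. Each is incident to two earlier segments, except for the first segment in either hemisphere, whose endpoints both lie on the first circle. Each hemisphere has been split by time $t$ with probability $\gamma(2,t)=1-(1+t)e^{-t}$. So the expected total number of incidences is $2t^2-2\gamma(2,t)$, in agreement with Theorem \ref{thm:mean}.
\end{remark}

\end{document}
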